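# The Fully Discrete Stability Barrier of Hermite-Type Schemes for Advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-step hybrid-variable (HV) schemes for linear advection. They reconstruct a polynomial from cell averages and nodal values, with $L$ upwind and $R$ downwind unknowns, and transport it exactly. We prove that every scheme with $L=R+2$ is $L^2$-stable and convergent of order $2R+3$, uniformly over all Courant numbers in $[0,1]$. Every other stencil with $L+R\ge4$ is unstable on part of this range. Thus Strang's theorem on centered Lagrange interpolation extends to Hermite interpolation with two unknowns per node. It fails with four or more unknowns per node: all sufficiently wide centered stencils are then unstable at some Courant number.

## 1. Introduction

The stability of finite differences of maximal order for advection is classical. Iserles [6] classified the semi-discretizations. Strang [10] and Iserles and Strang [7] treated one-step schemes, among which there are explicit methods of every order that are stable up to Courant number one.

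Less is known for schemes with several unknowns per cell. Scheme V of van Leer [11], on which the Active Flux method [3] is based, evolves cell averages and nodal values. It is third-order accurate and stable up to Courant number one. Zeng [12] and Abgrall and Barsukow [1] raised its order by widening the stencil, within the method of lines. Zeng [13] recently proved that the resulting semi-discretization, with $L>R$, is stable exactly when $L-R\in\{1,2\}$ or $(L,R)=(3,0)$. This is the counterpart of Iserles' theorem, and it leaves open whether the full time step survives at higher order.

Hermite interpolation on two nodes is an orthogonal projection in a Sobolev seminorm, which explains the stability of compact Hermite and jet schemes [5, 9]. This property is lost on wider stencils. For centered Lagrange interpolation one can use instead the positivity of the Fourier transform of the cardinal function, as in Ferretti and Mehrenberger [4].

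We prove the fully discrete theorem for HV schemes. Our starting point is a determinantal version of the positivity in [4]. This alone does not bound the eigenvalues, and the main step is to show that a real change of basis makes the amplification matrix complex symmetric. For four or more unknowns per node we find a resonance between two aliased frequencies that destroys stability. That argument uses an integral form of the error in the spirit of Després [2].

Section 2 defines the schemes and states the results. Section 3 contains the instability proofs. Section 4 proves the von Neumann condition for $L-R=2$, and Section 5 derives uniform stability and convergence.

## 2. Preliminaries

Consider $u_t+u_x=0$ on the periodic unit interval, with mesh size $h$ and Courant number $\nu=\Delta t/h\in[0,1]$. Local coordinates are measured in units of $h$. As in [13], a stencil $(L,R)$ determines
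$$l'=\lfloor L/2\rfloor,\quad l=L-l',\quad r'=\lfloor R/2\rfloor,\quad r=R-r'.$$
Let $P_j$ be the polynomial of degree at most $L+R$ with
$$P_j(k)=u_{j+k}\quad(-l'\le k\le r'),\qquad \int_k^{k+1}P_j\,dx=\bar u_{j+k+1/2}\quad(-l\le k<r).$$
The one-step HV scheme is
$$u_j^{\rm new}=P_j(-\nu),\qquad \bar u_{j+1/2}^{\rm new}=\bar u_{j+1/2}-\int_{-\nu}^0(P_{j+1}-P_j)\,dx.\tag{2.1}$$
The stencil $(2,0)$ gives Scheme V. Put $z=e^{i\theta}$. On data $(\bar u_{j+1/2},u_j)=z^j(\bar u,u)$, the scheme acts through a $2\times2$ matrix $G(\theta,\nu)$.

Introduce primitive values by $U_{j+1}-U_j=\bar u_{j+1/2}$. Then $\Pi(x)=U_0+\int_0^xP_0$ is the Hermite interpolant of the values $U_k$, $-l\le k\le r$, and the derivatives $u_k$, $-l'\le k\le r'$. The scheme replaces $(U_0,u_0)$ by $(\Pi(-\nu),\Pi'(-\nu))$. Let $A(\theta,\nu)$ be the amplification matrix in these variables. For $z\ne1$,
$$G=\operatorname{diag}(z-1,1)\,A\,\operatorname{diag}(z-1,1)^{-1},\tag{2.2}$$
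so $G$ and $A$ have the same eigenvalues for all $\theta$.

**Theorem 2.1.**

(a) Let $L=R+2$. There is a constant $C$, depending only on $R$, such that
$$\|G(\theta,\nu)^n\|\le C\qquad\text{for all }\theta\in\mathbb R,\ \nu\in[0,1],\ n\ge0.$$
For smooth periodic initial data, the maximum error of the nodal values and cell averages at time $t=n\nu h$ is $O((1+t)h^{2R+3})$, uniformly in $\nu$.

(b) Let $L\ne R+2$ and $L+R\ge4$. Then $G(\theta,\nu)$ has an eigenvalue of modulus greater than one on a nonempty open subset of $\mathbb R\times(0,1)$.

The primitive form makes sense with any number $m$ of unknowns per node. Store the derivatives of orders $0,\dots,m-1$, interpolate them on the $2N$ nodes $j-N,\dots,j+N-1$, and evaluate the derivatives of the interpolant at $j-\nu$. We call this the *centered Hermite scheme*. For $m=1$ it is Strang's scheme, and for $m=2$ it is the primitive form of (2.1) with $(L,R)=(2N,2N-2)$.

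**Theorem 2.2.** Let $m\ge4$. For every sufficiently large $N$ there is an open interval of Courant numbers near $1/(m-1)$ on which the amplification matrix of the centered Hermite scheme, at $\theta=(m-1)\pi$, has a real eigenvalue below $-1$.

Only Theorem 2.1(b) uses the semi-discrete theory. Since $P_j'(0)$ is the derivative formula of optimal order on the stencil, (2.1) gives
$$G(\theta,\nu)=I-\nu Q(\theta)+O(\nu^2),\tag{2.3}$$
where $Q$ is the semi-discrete symbol studied in [13]. We need the following facts.

**Lemma 2.3** ([13, §§3.2–3.3], [12, Proposition 5]). Put $H=\operatorname{tr}Q$ and $F=-\det Q$.

1. If $L-R\ge4$, then $\operatorname{Re}H<0$ for some $\theta$.
2. If $L-R=3$ and $R\ge1$, then $\operatorname{Re}H\,\operatorname{Re}(\bar HF)+(\operatorname{Im}F)^2>0$ for small $\theta>0$.
3. If $L>R$, then $H>0$ at $\theta=0$.

The proofs are arranged as follows.

| Scheme | Conclusion | Main tool | Section |
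|---|---|---|---|
| HV, $L-R\ne2$, $L+R\ge4$ | unstable | reflection $\nu\mapsto1-\nu$ | 3.1 |
| Hermite, $m\ge4$, $N$ large | unstable | integral form of the error | 3.2–3.3 |
| HV, $L-R=2$ | von Neumann condition | real symmetrization | 4 |
| HV, $L-R=2$ | uniform bounds | determinant estimate | 5 |

## 3. Instability proofs

### 3.1. HV methods with $L-R\ne2$

We prove Theorem 2.1(b). By continuity, it suffices to find one unstable pair $(\theta,\nu)$ with $0<\nu<1$. By (2.3), such a pair exists whenever some $Q(\theta)$ has an eigenvalue with negative real part.

*Case 1: $L-R\ge3$.* Let $\kappa_1,\kappa_2$ be the eigenvalues of $Q$. Then $H=\kappa_1+\kappa_2$ and
$$\operatorname{Re}H\,\operatorname{Re}(\bar HF)+(\operatorname{Im}F)^2=-\operatorname{Re}\kappa_1\,\operatorname{Re}\kappa_2\,|\kappa_1+\bar\kappa_2|^2 .$$
The hypothesis excludes $(3,0)$, so part 1 or 2 of Lemma 2.3 supplies the required eigenvalue.

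*Case 2: $L-R\le1$ and $L\ge2$.* The polynomial $\Pi(-1-x)$ is a Hermite interpolant on the stencil $(R+2,L-2)$. With $\Sigma=\operatorname{diag}(1,-1)$, this gives
$$A_{R+2,L-2}(-\theta,1-\nu)=z\,\Sigma A_{L,R}(\theta,\nu)\Sigma .$$
The stencil on the left belongs to Case 1.

*Case 3: $L\le1$.* Here $R>L$. The reflection $x\mapsto-x$ interchanges $L$ and $R$ and reverses the sign of $H(0)$. Hence $H(0)<0$ by part 3 of Lemma 2.3. ∎

### 3.2. An integral representation of the interpolation error

For the rest of this section we reflect $x\mapsto-x$, which does not change the spectrum at $\theta=(m-1)\pi$. The centered Hermite scheme then interpolates on $1-N,\dots,N$ and evaluates at $x=\nu$. Let $e_N(x;\xi)$ be $e^{i\xi x}$ minus its interpolant.

**Lemma 3.1.** Fix $0<|\xi|<m\pi$. As $N\to\infty$,
$$e_N(x;\xi)=\varepsilon_N(|\xi|)\,e^{i\xi/2}\bigl(\sin^m\pi x+o(1)\bigr)$$
locally uniformly in $x\in\mathbb C$. The numbers $\varepsilon_N(|\xi|)$ are positive for large $N$ and tend to zero exponentially.

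*Proof.* By conjugation we may take $\xi>0$. Put $x'=x-\frac12$ and $\Omega(x')=\prod_{k=1}^N\bigl(x'^2-(k-\frac12)^2\bigr)$. The error is $e^{i\xi/2}\Omega(x')^m$ times the divided difference of $t\mapsto e^{i\xi t}$ at $x'$ and at the zeros of $\Omega^m$.

As a function of $s$, the divided difference of $t\mapsto e^{st}$ at points $t_k$ has Laplace transform $\prod_k(\sigma-t_k)^{-1}$. Joining lists of points therefore convolves their divided differences. For the zeros of $\Omega$, the divided difference is $(2\sinh\frac s2)^{2N-1}/(2N-1)!$. Convolving along the imaginary axis gives
$$e_N(x;\xi)=e^{i\xi/2}\left(\frac{\Omega(x')}{\Omega(0)}\right)^m\gamma_N^m\int_\Delta e^{i(\xi-\sum\eta_j)x'}\prod_{j=1}^m\sin^{2N-1}\frac{\eta_j}2\,d\eta,$$
where
$$\Delta=\Bigl\{\eta_j\ge0,\ \sum_j\eta_j\le\xi\Bigr\},\qquad \gamma_N=\frac{(2N-1)!!}{2(2N-2)!!}\le N.$$
Define $\varepsilon_N(\xi)$ as $\gamma_N^m$ times the integral at $x'=0$.

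We have $|\sin(\eta/2)|\le\sin(\min(\eta,\pi)/2)$. The logarithm of the right side is nondecreasing and concave, strictly so on $(0,\pi)$. Hence $\prod_j|\sin(\eta_j/2)|$ has a unique maximum on $\Delta$, at $\eta_1=\dots=\eta_m=\xi/m$. The maximum is less than one, and the signed product is positive nearby. This proves the assertions about $\varepsilon_N$.

The normalized integral concentrates at the maximum point, where the exponential factor equals one. Finally, $\Omega(x')/\Omega(0)\to\cos\pi x'=\sin\pi x$ locally uniformly. ∎

### 3.3. Hermite methods with $m\ge4$

We prove Theorem 2.2. Put $k=m-1$ and $\xi_j=(2j-k)\pi$ for $0\le j\le k$. These frequencies are all congruent to $\theta=k\pi$ modulo $2\pi$. The amplification matrix $A$ at this angle is real.

By the *jet* of a function we mean its derivatives of orders $0,\dots,m-1$. The jets $v_j$ of $e^{i\xi_j(x-1/2)}$ at $0$ form a basis of $\mathbb C^m$. Let $J$ be the jet of $\sin^m\pi x$ at $1/k$. If $\nu\to1/k$ as $N\to\infty$, Lemma 3.1 gives
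$$Av_j=e^{i\xi_j\nu}v_j-\varepsilon_N(|\xi_j|)(J+o(1)),\qquad \varepsilon_N(0):=0.\tag{3.1}$$
Let $\beta$ be the coefficient of $v_k$ in $J$. Since $J$ is real, the coefficient of $v_0$ is $\bar\beta$.

*Step 1: $\operatorname{Im}\beta>0$.* The operator $\mathcal D=\prod_{j=1}^{k-1}(\partial_x-i\xi_j)$ has order $p=m-2$ and annihilates the inner frequencies. Applying it to the expansion of $J$ gives
$$(\mathcal D\sin^m\pi x)\big|_{x=1/k}=2(2\pi)^p\,p!\,\operatorname{Im}\beta .$$
With $t=\pi x$ we have the classical identity
$$\pi^{-p}\mathcal D=(\sin t)^{-p-1}\,(\sin^2t\,\partial_t)^p\,(\sin t)^{1-p}.$$
Indeed, both sides are monic of order $p$ and annihilate the homogeneous polynomials of degree $p-1$ in $\cos t$ and $\sin t$.

Put $u=\cot t$, so that $\sin^2t\,\partial_t=-\partial_u$ and $\sin^3t=(1+u^2)^{-3/2}$. The generating function of the Gegenbauer polynomials gives
$$\bigl(1+(u-\delta)^2\bigr)^{-3/2}=\sin^3t\sum_{j\ge0}C_j^{(3/2)}(\cos t)(\delta\sin t)^j.$$
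Consequently $\pi^{-p}\mathcal D\sin^mt=p!\,\sin^2t\;C_p^{(3/2)}(\cos t)$.

By Gegenbauer's connection formula [8, 18.18.16], $C_p^{(3/2)}(\cos t)$ is a combination with strictly positive coefficients of
$$\frac{\sin(p+1-2j)t}{\sin t},\qquad 0\le j\le p/2.$$
At $t=\pi/(p+1)$ the term $j=0$ vanishes and all others are positive. There is at least one other term because $m\ge4$. Thus $\operatorname{Im}\beta>0$.

*Step 2: detuning the resonance.* Write $\varepsilon=\varepsilon_N(k\pi)$ and take $\nu=\frac1k+\frac{\varepsilon\delta}{k\pi}$, with $\delta$ fixed. By (3.1),
$$(I+A)v_k=-\varepsilon(i\delta v_k+J+o(1)),\qquad (I+A)v_0=-\varepsilon(-i\delta v_0+J+o(1)).$$
For $0<j<k$ we have $(I+A)v_j\to(1+e^{i\xi_j/k})v_j$. Therefore
$$\varepsilon^{-2}\det(I+A)\longrightarrow\bigl(|\beta+i\delta|^2-|\beta|^2\bigr)\prod_{j=1}^{k-1}2\cos\frac{\xi_j}{2k}.$$
The product is positive. For $\delta=-\operatorname{Im}\beta$, the first factor is $-(\operatorname{Im}\beta)^2<0$. Hence, for large $N$, the real polynomial $\det(sI+A)$ has a zero $s>1$. The inequality $\det(I+A)<0$ persists for nearby $\nu$. ∎

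This instability is weak: by (3.1), the eigenvalue exceeds one in modulus by an amount exponentially small in $N$.

## 4. Stability proof when $L-R=2$

Now $l=r+1$ and $l'=r'+1$. Fix $0<\theta<2\pi$ and $0<\nu<1$, and put $\xi_k=\theta+2\pi k$ for $k\in\mathbb Z$.

### 4.1. A series representation of the amplification matrix

Call a polynomial $W$ *admissible* if it is even, has nonnegative coefficients, and vanishes to order exactly two at zero. For real $\xi\ne0$ define
$$\psi(\xi)=\int_0^{(\operatorname{sgn}\xi)\infty}W(y)\binom y1e^{-\xi y}\,dy=:\mu(\xi)\binom1{\lambda(\xi)}.$$
The integral of $y^ne^{-\xi y}$ here is $n!/\xi^{n+1}$. It follows that $\mu$ is positive and decreasing in $|\xi|$, and that $|\lambda(\xi)|\le|\xi|/3$. As $|\xi|\to\infty$, we have $\mu\asymp\xi^{-4}$ and $\lambda\sim\xi/3$.

The number $1/\lambda(\xi)$ is the mean of $y$ under the density proportional to $We^{-\xi y}$ on the half-line $\xi y>0$. This mean has the sign of $\xi$, and its derivative is minus the variance. Hence $\lambda$ is strictly increasing on $\mathbb R\setminus\{0\}$.

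For a bounded sequence $Y=(Y_k)$, define the absolutely convergent series
$$M[Y]=\sum_kY_k\binom1{\xi_k}\psi(\xi_k)^T .$$
Write $\mu_k=\mu(\xi_k)$ and $\lambda_k=\lambda(\xi_k)$. The Cauchy–Binet formula shows that $\det M[1]>0$ and
$$\frac{\det M[Y]}{\det M[1]}=\sum_{k<k'}\omega_{kk'}Y_kY_{k'},\qquad \omega_{kk'}=\frac{\mu_k\mu_{k'}(\xi_{k'}-\xi_k)(\lambda_{k'}-\lambda_k)}{\det M[1]}>0.\tag{4.1}$$
The weights $\omega_{kk'}$ sum to one. Set
$$A_W=M[e^{-i\nu\xi_k}]\,M[1]^{-1}.$$

**Lemma 4.1.** In the variables $(U,-iu)$, the amplification matrix of the scheme is $A_W$, where
$$W(y)=y^2\prod_{k=1}^r(y^2+k^2)\prod_{k=1}^{r'}(y^2+k^2).$$

*Proof.* Let $\Pi$ interpolate the data $z^k(U,u)$, and define $f(x)=z^j\Pi(x-j)$ on $[j-1,j]$. The polynomial $D(x)=z\Pi(x-1)-\Pi(x)$ vanishes at $-r,\dots,r$, and its derivative vanishes at $-r',\dots,r'$. In particular $f\in C^1$. These are $2R+2$ zeros, and $\deg D\le2R+3$. Thus
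$$-iD(-iy)=W(y)(\gamma_1y+\gamma_2)$$
for some $\gamma\in\mathbb C^2$. Repeated integration by parts gives
$$\int_{-1}^0f(x)e^{-i\xi_kx}\,dx=\sum_{n\ge0}\frac{D^{(n)}(0)}{(i\xi_k)^{n+1}}=\psi(\xi_k)^T\gamma .$$
These are the Fourier coefficients of the periodic function $e^{-i\theta x}f(x)$. They are $O(|k|^{-3})$, so we may differentiate the series once:
$$\binom{f(x)}{-if'(x)}=M[e^{i\xi_kx}]\gamma .$$
Take $x=0$ and $x=-\nu$. ∎

### 4.2. Excluding real eigenvectors

**Lemma 4.2.** If $W$ is admissible and $\nu\ne\frac12$, then $A_W$ has no real left eigenvector.

*Proof.* Suppose $(q_0,q_1)$ is one, and put $q(\xi)=q_0+q_1\xi$.

*Step 1: summing the series.* Geometric summation gives, for $\operatorname{Re}y>0$,
$$\sum_{k\ge0}q(\xi_k)e^{-\xi_ky}=e^{(\pi-\theta)y}E(y),\qquad E(y)=\frac{q(\xi_0)e^{\pi y}-q(\xi_{-1})e^{-\pi y}}{4\sinh^2\pi y}.$$
For $\operatorname{Re}y<0$, the same function equals $-\sum_{k<0}q(\xi_k)e^{-\xi_ky}$. Put $E_\nu(y)=E(y+i\nu)$ and
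$$T\varphi=\int_{\mathbb R}W(y)e^{(\pi-\theta)y}\varphi(y)\binom y1dy.$$
We may interchange sum and integral in the definition of $M$, because the integrals of the absolute values are $O(k^{-2})$. This yields
$$(q_0,q_1)M[1]=(TE)^T,\qquad (q_0,q_1)M[e^{-i\nu\xi_k}]=e^{i\nu(\pi-\theta)}(TE_\nu)^T.$$
The eigenvector equation says that $TE_\nu$ is a complex multiple of the real vector $TE$. Hence $T$ has rank at most one on the real space
$$\mathcal U=\operatorname{span}\{E,\operatorname{Re}E_\nu,\operatorname{Im}E_\nu\}.$$
We show that its rank is two.

*Step 2: two functions in $\mathcal U$.* Put $c=\cos\pi\nu\ne0$ and $s=\sin\pi\nu>0$. For real $y\ne0$ let
$$\tau=s\coth\pi y,\qquad X=c+i\tau,\qquad \varrho=|X|^2,\qquad \eta=\varrho-1=\tau^2-s^2>0.$$
Note that $\tau$ is a strictly increasing function of $1/y$. The addition formulas give
$$\sinh\pi(y+i\nu)=X\sinh\pi y,\qquad s\coth\pi(y+i\nu)=i(X^{-1}-c).\tag{4.2}$$
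We will find $\varphi$ and $\Psi$ such that
$$\varphi\in\mathcal U,\quad \Psi(\tau)\varphi\in\mathcal U,\quad y\varphi(y)>0,\quad \Psi\text{ is strictly increasing on }\{|\tau|>s\}.\tag{4.3}$$

Up to a nonzero real factor, $E\sinh\pi y$ equals either $1$ or $\tau-a$ with $a\in\mathbb R$. In the first case $E_\nu\sinh\pi y=\bar X/\varrho$, and (4.3) holds with $\varphi=1/(\varrho\sinh\pi y)$ and $\Psi=\tau$.

In the second case put
$$X_0=c+ia,\qquad b=|X_0|^2>0,\qquad d=\tau-a,\qquad K=b\eta+d^2>0.$$
Comparing real and imaginary parts shows that $b\varrho-X_0\bar X=K+idX$. Together with (4.2), this gives
$$iX_0E_\nu\sinh\pi y=\frac bX-\frac{X_0}{X^2}=\frac{cK+i(d\varrho-\tau K)}{\varrho^2}.$$
Choose
$$\varphi=\frac1c\operatorname{Re}(iX_0E_\nu)=\frac K{\varrho^2\sinh\pi y},\qquad \Psi=(b+1)\tau+\frac{(2b\varrho-b-1)\varrho\,d}K .$$
Then $y\varphi>0$, and $\Psi\varphi=2bE-(b+1)\operatorname{Im}(iX_0E_\nu)$ belongs to $\mathcal U$.

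*Step 3: $\Psi$ is increasing.* Differentiate in $\tau$ and use $2\tau d=\eta+1-b+d^2$. The result is
$$K^2\Psi'=b\varrho\Bigl[(2d^2+1-b)^2+\eta\bigl(2(b+1)d^2+4b\eta-(b-1)^2\bigr)\Bigr].$$
Squaring the relation for $2\tau d$ gives $(\eta+1-b+d^2)^2=4d^2(\eta+1-c^2)$. This is equivalent to
$$2(b+1)d^2+4b\eta-(b-1)^2=(d^2-\eta)^2+4c^2d^2+2(b+1)\eta .$$
The right side is positive, so $\Psi'>0$ on both half-lines $\tau>s$ and $\tau<-s$.

It remains to compare their endpoints. If $b\ne1$, then $b-1=a^2-s^2\ne0$, and the limits of $\Psi$ at $\pm s$ are $\pm bs-a$. If $b=1$, then $K=2\tau d$ and $\Psi=2\tau+\eta\varrho/\tau$, with limits $\pm2s$. In both cases the limit at $s$ is the larger one. This proves (4.3).

*Step 4: the rank.* The function $g(y)=W(y)e^{(\pi-\theta)y}y\varphi(y)$ is positive for $y\ne0$. Symmetrizing as in Chebyshev's integral inequality, we obtain
$$\det\bigl[T\varphi,\,T(\Psi\varphi)\bigr]=\frac12\iint g(y)g(y')\bigl(\Psi(\tau(y))-\Psi(\tau(y'))\bigr)\Bigl(\frac1y-\frac1{y'}\Bigr)dy\,dy'.$$
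The integrals converge because functions in $\mathcal U$ are $O(y^{-2})$ at zero and $O(e^{-\pi|y|})$ at infinity. By (4.3) the integrand is positive almost everywhere. This contradicts Step 1. ∎

### 4.3. Proving the von Neumann condition

**Lemma 4.3.** If $W$ is admissible and $\nu\ne\frac12$, there is a real invertible matrix $S$ such that $B=SA_WS^{-1}$ satisfies $B^T=B$.

*Proof.* The row $(\zeta,1)$ is a left eigenvector of a matrix $(a_{ij})$ exactly when
$$a_{12}\zeta^2+(a_{22}-a_{11})\zeta-a_{21}=0.$$
Suppose the matrix has no real left eigenvector. Then $a_{12}\ne0$, and the two roots $\zeta_1,\zeta_2$ are nonreal. The matrix is symmetric exactly when $\zeta_1\zeta_2=-1$. Real similarities act on the roots by real Möbius transformations.

Such a matrix is therefore real-similar to a symmetric one if and only if both roots lie in the same open half-plane. Necessity holds because $\zeta\mapsto-1/\zeta$ preserves each half-plane. For sufficiency, move the hyperbolic midpoint of the roots to $i$; the half-turn about $i$ is $\zeta\mapsto-1/\zeta$.

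Now consider the admissible polynomials $W_t=(1-t)y^2+tW$, $0\le t\le1$. By Lemma 4.2, the roots belonging to $A_{W_t}$ vary continuously and never meet the real axis. It thus suffices to treat $W=y^2$.

In that case $\psi(\xi)=2\xi^{-4}(3,\xi)^T$, so $A_W=V_\nu V_0^{-1}$ with
$$V_\nu=\sum_ke^{-i\nu\xi_k}\xi_k^{-4}\begin{pmatrix}1&\xi_k\\ \xi_k&\xi_k^2\end{pmatrix}.$$
The matrix $V_0$ is real and positive definite, and $S=V_0^{-1/2}$ works. ∎

**Proposition 4.4.** If $L=R+2$, the spectral radius of $G(\theta,\nu)$ is at most one for all $\theta$ and all $\nu\in[0,1]$.

*Proof.* By continuity we may assume $0<\theta<2\pi$ and $\nu\notin\{0,\frac12,1\}$. Let $w=|w|e^{-i\phi}$ be an eigenvalue, and let $B$ be as in Lemma 4.3.

Since $B$ is symmetric, the Hermitian part of $e^{i\phi}B$ is its entrywise real part. Testing with an eigenvector for $w$ shows that this Hermitian matrix has an eigenvalue $\kappa\ge|w|$. Since $S$ and $M[1]$ are real, the Hermitian part is similar to $M[\cos(\phi-\nu\xi_k)]M[1]^{-1}$. By (4.1),
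$$\sum_{k<k'}\omega_{kk'}\bigl(\kappa-\cos(\phi-\nu\xi_k)\bigr)\bigl(\kappa-\cos(\phi-\nu\xi_{k'})\bigr)=0.$$
If $\kappa\ge1$, every term is nonnegative. Some term is positive, because the cosine cannot equal one for two consecutive indices. Hence $|w|\le\kappa<1$. ∎

## 5. $L^2$ stability and convergence

We complete the proof of Theorem 2.1(a). Put $\hat\nu=\min(\nu,1-\nu)$. In this section $c$ and $C$ denote positive constants depending only on $R$. Since $0$ and $-1$ are double interpolation nodes,
$$G(\theta,0)=I,\qquad G(\theta,1)=e^{-i\theta}I.\tag{5.1}$$
The scheme is exact at these two Courant numbers, so we assume $0<\nu<1$.

**Lemma 5.1.** For all $\theta$ we have $1-|\det G(\theta,\nu)|\ge c\hat\nu$.

*Proof.* By conjugation and continuity we may take $0<\theta\le\pi$. For $k\ne0$ we have $\mu_k\asymp k^{-4}$ uniformly in $\theta$, while $\mu_0\ge\mu(\pi)$. Together with $|\lambda(\xi)|\le|\xi|/3$, the Cauchy–Binet expansion gives $\det M[1]\le C\mu_0$. For $k\ge1$,
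$$\lambda_k-\lambda_0\ge\lambda(2\pi k)-\lambda(\pi)\ge ck.$$
Hence $\omega_{0k}\ge c/k^2$.

By (4.1), $\det G=\sum\omega_{kk'}e^{-i\nu(\xi_k+\xi_{k'})}$. Rotate this sum onto the nonnegative real axis, subtract it from $\sum\omega_{kk'}=1$, and keep only the pairs $(0,k)$. For some real $\phi$ we obtain
$$1-|\det G|\ge c\sum_{k\ge1}\frac{1-\cos(2\pi\nu k-\phi)}{k^2}.$$
Let $K=\lceil1/\hat\nu\rceil$. The sum of the cosines over $K\le k<2K$ is at most $1/\sin\pi\nu\le K/2$. These indices therefore contribute at least $1/(8K)\ge\hat\nu/16$ to the series. ∎

*Uniform stability.* Let $w_1,w_2$ be the eigenvalues of $G$, with $|w_2|\le|w_1|\le1$. Since $|w_2|^2\le|\det G|$, Lemma 5.1 gives $1-|w_2|\ge c\hat\nu$.

By (5.1), $G$ lies within $C\hat\nu$ of a scalar matrix, so $\|G-w_1I\|\le C\hat\nu$. The Cayley–Hamilton theorem gives
$$G^n=w_1^nI+\Bigl(\sum_{j=0}^{n-1}w_1^{n-1-j}w_2^j\Bigr)(G-w_1I).$$
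Therefore $\|G^n\|\le1+C\hat\nu/(1-|w_2|)\le C$. By Parseval's identity, this is $L^2$ stability on every periodic grid.

*Convergence.* As in the semi-discrete case [12], the global error is one order smaller than the nodal truncation error. Put $p=2R+3$. The exact data of $e^{i\theta x}$ have the amplitude vector $a=\bigl((z-1)/(i\theta),1\bigr)^T$.

Apply the Hermite remainder formula to the primitive $e^{i\theta x}/(i\theta)$. For $|\theta|\le1$, the interpolation error and its derivative at $-\nu$ are $O(\hat\nu|\theta|^p)$. By (2.2), the residual $e=(G-e^{-i\nu\theta}I)a$ satisfies
$$|e_1|\le C\hat\nu|\theta|^{p+1},\qquad |e_2|\le C\hat\nu|\theta|^p .$$
Also $|G_{12}|=|(z-1)A_{12}|\le C\hat\nu|\theta|$.

Put $g=G_{22}-e^{-i\nu\theta}$. At $\theta=0$ the first row of $G$ is $(1,0)$, so $G_{22}=\det G$ and $|g|\ge c\hat\nu$ by Lemma 5.1. By (5.1), the function $g/(\nu(1-\nu))$ is smooth up to $\nu=0$ and $\nu=1$. Hence $|g|\ge c\hat\nu$ for $|\theta|\le\theta_0$, with $\theta_0\in(0,1]$ independent of $\nu$.

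For such $\theta$, the corrected vector $\tilde a=a-(0,e_2/g)^T$ satisfies
$$\|\tilde a-a\|\le C|\theta|^p,\qquad \|(G-e^{-i\nu\theta}I)\tilde a\|=\Bigl|e_1-\frac{G_{12}e_2}g\Bigr|\le C\hat\nu|\theta|^{p+1}.$$
Telescoping and uniform stability give
$$\|G^na-e^{-in\nu\theta}a\|\le C\bigl(|\theta|^p+n\nu|\theta|^{p+1}\bigr).$$
For $|\theta|>\theta_0$ the same bound follows from stability alone. For the physical wave number $\kappa$ we have $\theta=\kappa h$, and the right side becomes $Ch^p(|\kappa|^p+t|\kappa|^{p+1})$. Summing over the Fourier series of the smooth initial data proves the error estimate. ∎

## 6. Conclusions

Van Leer's scheme extends to every odd order with the same two unknowns per cell and with its full Courant range. Among stencils with $L+R\ge4$, only those centered on the upwind cell have this property. In particular, the family $L-R=1$, which is stable in the method of lines, does not retain the full time step.

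Centered Hermite interpolation is stable for all widths and all Courant numbers in $[0,1]$ with one or two unknowns per node, and this fails with four or more. The case $m=3$ remains open. There the coefficient $\operatorname{Im}\beta$ of Section 3.3 vanishes, while the symmetrization of Section 4 is specific to $2\times2$ matrices. We have also not classified the finitely many HV stencils with $L+R\le3$ other than $(2,0)$.

## References

1. R. Abgrall and W. Barsukow, *Extensions of Active Flux to arbitrary order of accuracy*, ESAIM Math. Model. Numer. Anal. 57 (2023).
2. B. Després, *Uniform asymptotic stability of Strang's explicit compact schemes for linear advection*, SIAM J. Numer. Anal. 47 (2009).
3. T. A. Eymann and P. L. Roe, *Active flux schemes*, 49th AIAA Aerospace Sciences Meeting, 2011.
4. R. Ferretti and M. Mehrenberger, *Stability of semi-Lagrangian schemes of arbitrary odd degree under constant and variable advection speed*, Math. Comp. 89 (2020).
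5. J. Goodrich, T. Hagstrom and J. Lorenz, *Hermite methods for hyperbolic initial-boundary value problems*, Math. Comp. 75 (2006).
6. A. Iserles, *Order stars and a saturation theorem for first-order hyperbolics*, IMA J. Numer. Anal. 2 (1982).
7. A. Iserles and G. Strang, *The optimal accuracy of difference schemes*, Trans. Amer. Math. Soc. 277 (1983).
8. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.
9. B. Seibold, R. R. Rosales and J.-C. Nave, *Jet schemes for advection problems*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012).
10. G. Strang, *Trigonometric polynomials and difference methods of maximum accuracy*, J. Math. and Phys. 41 (1962).
11. B. van Leer, *Towards the ultimate conservative difference scheme. IV. A new approach to numerical convection*, J. Comput. Phys. 23 (1977).
12. X. Zeng, *Linear hybrid-variable methods for advection equations*, Adv. Comput. Math. 45 (2019).
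13. X. Zeng, *The stability barrier of a class of Hermite-type discretizations of advection equations*, arXiv:2609.33201 (2026).
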